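\documentclass{article}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bz}{{\bar z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\parskip=\smallskipamount
\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CORO}[THM]{Corollary}
\newtheorem{LEM}[THM]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem*{CONV}{Convention}

\title{Calabi Flow on the Plane with Large Non-decaying Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-dimensional Calabi flow, also known as the Robinson--Trautman equation, on the whole plane.
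For every measurable conformal metric that is uniformly equivalent to the Euclidean one, we prove global existence and uniqueness, and we show that the logarithm of the conformal factor obeys the maximum principle up to an absolute constant.
No smallness, decay or finiteness of energy is assumed.
We also smooth degenerate initial metrics, and we determine exactly when the flow converges uniformly to a flat metric.
\end{abstract}

\section{Introduction}
The Calabi flow \cite{Cal} of a surface with Gauss curvature $K$ is the fourth-order equation $\partial_tg=(\Delta_gK)\,g$.
For a conformal metric on $\bR^2$ we write
\begin{align*}
    g=\rho\,|dx|^2,\qquad\rho=e^{-2h},\qquad K=e^{2h}\Delta h,
\end{align*}
where $\Delta$ is the Euclidean Laplacian. The flow then reads
\begin{align}
    \partial_t\rho=\Delta K.\label{flow}
\end{align}
The same equation had appeared earlier in general relativity \cite{RT}. With $t=u/(6m)$ and $m>0$, it is the vacuum Einstein equation, with cosmological constant $-3/\ell^2$, for the Robinson--Trautman metric
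\begin{align*}
    -\Big(K+r\,\partial_u\log\rho-\frac{2m}{r}+\frac{r^2}{\ell^2}\Big)du^2-2\,du\,dr+r^2\rho\,|dx|^2.
\end{align*}
Constant $\rho$ gives the planar Schwarzschild--anti-de Sitter solution; see \cite{FR}.

On closed surfaces, Chru\'sciel \cite{Chr} proved that the flow exists for all time and converges. Other proofs were given by Chen \cite{Chen} and Struwe \cite{Str}.
In \cite[Theorem 1.1]{CLWZ}, long-time existence was recently proved on compact K\"ahler surfaces, whereas it fails in high dimensions \cite{OA}.
In \cite{HZ}, He and Zeng constructed short-time solutions on closed K\"ahler manifolds from metrics that are $L^\infty$-close to a smooth one, by a perturbative method related to \cite{KL}.

The large-data results above start from globally defined energies, and so they leave open what happens on a complete non-compact surface.
The first case to decide is the plane with bounded $h$.
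For the Ricci flow, such a bound is preserved by the maximum principle, and the long-time behavior was studied in \cite{IJ}.
For (\ref{flow}) there is no maximum principle, and the usual energies are in general infinite. To our knowledge, global existence was not known even when all derivatives of the initial data are bounded.
Our main result settles this case. A \emph{bounded solution} is a smooth solution for $t>0$, with $h$ bounded on finite time intervals, that attains its initial data in the sense of distributions.

\noindent{\bf Theorem \ref{main}. }{\it
Let $\rho_0=e^{-2h_0}$ with $\|h_0\|_\infty\leq\lambda<\infty$.
Then (\ref{flow}) has a unique bounded solution on $\bR^2\times(0,\infty)$ with initial data $\rho_0$.
For all $t>0$ and $j\geq1$,
\begin{align*}
    \|h(t)\|_\infty\leq c_0\,\|h_0\|_\infty\qquad\text{and}\qquad\|\nabla^jh(t)\|_\infty\leq c(\lambda,j)\,t^{-j/4},
\end{align*}
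where $c_0$ is an absolute constant.
Any two such solutions satisfy
\begin{align*}
    \|\rho(t)-\widetilde\rho(t)\|_\infty\leq c(\lambda)\,\|\rho_0-\widetilde\rho_0\|_\infty\qquad\text{for all }t>0.
\end{align*}
}

One cannot take $c_0=1$, because the flow linearizes to the biharmonic heat equation, whose kernel changes sign.
By lifting to the universal cover, the theorem holds with the same constants on every complete flat surface, however collapsed.

The difficulty is that the diffusivity in (\ref{flow}) is $\frac12e^{4h}$. If we assume $|h|\leq\mu$ and estimate the errors from a cutoff function directly, we lose powers of $e^\mu$, and the assumed bound cannot be recovered.
We show that the errors can be absorbed at the cost of powers of $\mu$ only, as long as every unit ball has a definite area and a bounded Bondi mass $\int\rho^{3/2}$.
The local Calabi energy is then at most a power of $\mu$, which in turn gives $|h|\leq c\log\mu$. This improves the assumed bound. The time interval on which it does so is short, but scaling removes that restriction.

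Localized integral estimates for a fourth-order geometric flow go back to Kuwert and Sch\"atzle \cite{KS}, and Li \cite{Li} used them to construct the Willmore flow on complete surfaces.
The quantities that we localize are known from the compact case: the Bondi mass \cite{Sin,Chr}, the Liouville and Calabi energies \cite{Chen}, and, for uniqueness, the Mabuchi length \cite{CC}.

Since only area and Bondi mass enter the argument, the initial metric may be unbounded and may vanish on open sets:

\noindent{\bf Theorem \ref{existence}. }{\it
Let $\rho_0\geq0$ be measurable, and suppose that for some $\Lambda\geq2$,
\begin{align}
    \int_{B_1(y)}\rho_0\geq\Lambda^{-1}\quad\text{and}\quad\int_{B_1(y)}\rho_0^{3/2}\leq\Lambda\qquad\text{for all }y\in\bR^2.\label{data}
\end{align}
Then (\ref{flow}) has a smooth solution on $\bR^2\times(0,\infty)$ such that $\rho(t)\to\rho_0$ in $L^{3/2}_{\rm loc}$ as $t\to0$, and
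\begin{align*}
    \|h(t)\|_\infty\leq c\,\log\Lambda\cdot\log(e+1/t)
\end{align*}
with an absolute constant $c$.
}

Finally, we describe the flow for large times. Ancient solutions with bounded $h$ are flat (Theorem \ref{rigidity}).
The decay $|K|\leq c\,t^{-1/2}$ given by Theorem \ref{main} is attained by self-similar solutions (Corollary \ref{selfsimilar}).
The metric itself need not converge, and we have the following criterion.

\noindent{\bf Corollary \ref{convergence}. }{\it
Let $\rho$ be the solution in Theorem \ref{main}, and let $a>0$.
Then $\rho(t)\to a$ uniformly as $t\to\infty$ if and only if
\begin{align}
    \lim_{R\to\infty}\ \sup_{y\in\bR^2}\bigg|\frac1{\pi R^2}\int_{B_R(y)}\rho_0-a\bigg|=0.\label{mean}
\end{align}
}

Our proof uses Euclidean dilations. It does not cover the hyperbolic plane, where the corresponding problem remains open.

\section{Conventions}
We use the following notation.
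\begin{itemize}
\item Derivatives, balls and integrals are Euclidean. Integrals without a domain are over $\bR^2$. The subscripts $z,\bz$ denote complex derivatives, so that $\Delta v=4v_{z\bz}$, and $|\nabla v|=2|v_z|$ for real $v$.
\item $P=e^h$. Thus $\rho=P^{-2}$ and $\Delta h=K\rho$.
\item $\cD v=P^{-1}\partial_\bz(P^2v_\bz)=P(v_{\bz\bz}+2h_\bz v_\bz)$.
\item $c$ and $k$ are positive constants that may change from line to line. They are absolute unless a dependence is indicated.
\item A function is \emph{regular} if it is smooth and bounded together with each of its derivatives. A solution is \emph{regular} on a time interval $I$ if $h$ is regular on $\bR^2\times I'$ for every compact $I'\subset I$.
\item $\zeta\in C_c^\infty(B_2(0))$ is fixed, with $0\leq\zeta\leq1$ and $\zeta=1$ on $B_1(0)$. We put $\zeta_y=\zeta(\cdot-y)$.
\end{itemize}
In terms of $h$, equation (\ref{flow}) is
\begin{align}
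    \partial_th=-\tfrac12P^2\Delta K=-\tfrac12P^4\big(\Delta^2h+4\nabla h\cdot\nabla\Delta h+2(\Delta h)^2+4|\nabla h|^2\Delta h\big).\label{hflow}
\end{align}
If $h$ is a solution, so is its \emph{rescaling} $h(Rx,R^4t)$, whose curvature is $R^2K(Rx,R^4t)$.

We use the standard local theory for (\ref{hflow}). By the Schauder theory of the linear Cauchy problem \cite{Sol}, the linearization at a regular function, together with the initial trace, is an isomorphism of parabolic H\"older spaces on $\bR^2\times[0,T]$. The inverse function theorem then gives the following facts.
Regular initial data have a unique regular solution on a maximal interval $[0,T_*)$.
If $T_*<\infty$, then $h$ or one of its derivatives is unbounded as $t\to T_*$.
On compact intervals of existence, the solution depends smoothly on the data.

\begin{DEF}
Let $\mu\geq2$. A density $\rho$ is \emph{$\mu$-thick} if
\begin{align*}
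    \int\rho\,\zeta_y\geq\mu^{-1}\quad\text{and}\quad\int\rho^{3/2}\zeta_y\leq\mu\qquad\text{for all }y\in\bR^2.
\end{align*}
A regular function $h$ on $\bR^2$ is \emph{$\mu$-admissible} if $|h|\leq\mu$ and $e^{-2h}$ is $\mu$-thick.
\end{DEF}

\begin{CONV}
$X\lesssim Y$ means that $X\leq\mu^kY$ for an absolute constant $k$. Since $\mu\geq2$, this absorbs absolute factors. It does not absorb $\sup P$ or $\sup\rho$.
\end{CONV}

For $0<\delta\leq1$ and $y\in\bR^2$, we define the weight
\begin{align*}
    \eta_{\delta,y}(x)=\exp\big(-\sqrt{1+\delta^2|x-y|^2}\,\big).
\end{align*}
\begin{LEM}\label{weights}
The weight $\eta=\eta_{\delta,y}$ satisfies $|\nabla\eta|\leq\delta\eta$, $|\nabla^2\eta|\leq3\delta^2\eta$ and $1\leq\int\eta\leq c\,\delta^{-2}$.
If $\theta=\eta_{\varepsilon,y_0}$ with $0<\varepsilon\leq\delta/2$, then
\begin{align*}
    c^{-1}\theta(x)\leq\int\eta_{\delta,y}(x)\,\theta(y)\,dy\leq c\,\delta^{-2}\theta(x).
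\end{align*}
\end{LEM}
\begin{proof}
The first statements are direct computations. The last follows from $|\log\theta(y)-\log\theta(x)|\leq\varepsilon|x-y|$, since $\eta_{\delta,y}(x)\leq e^{-\delta|x-y|}$ everywhere and $\eta_{\delta,y}(x)\geq e^{-2}$ for $|x-y|\leq1$.
\end{proof}
Each weight varies by at most a factor $e^4$ on a ball of radius $2$. Hence inequalities between integrals over $B_2(y)$ can be multiplied by a weight and integrated in $y$.

\section{General inequalities}
In this section, $h$ is a fixed $\mu$-admissible function, and the flow plays no role.

\subsection{Poincar\'e inequalities}
\begin{LEM}\label{poincare}
On every ball $B=B_2(y)$, and for $p=2,4$, we have
\begin{align*}
    \|K\|_{L^4(B)}\lesssim1+\|\nabla K\|_{L^2(B)}\qquad\text{and}\qquad\int_BP^p\lesssim1+\int_BP^p|\nabla h|^2.
\end{align*}
\end{LEM}
\begin{proof}
Covering $B$ by unit balls gives $\|\rho\|_{L^{3/2}(B)}\lesssim1$. Also,
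\begin{align*}
    \Big|\int K\rho\,\zeta_y\Big|=\Big|\int h\,\Delta\zeta_y\Big|\lesssim1.
\end{align*}
The mean value $\overline K$ of $K$ on $B$ therefore satisfies
\begin{align*}
    \mu^{-1}|\overline K|\leq\Big|\int\overline K\rho\,\zeta_y\Big|\lesssim1+\|K-\overline K\|_{L^3(B)}.
\end{align*}
The first claim follows from $\|K-\overline K\|_{L^4(B)}\leq c\,\|\nabla K\|_{L^2(B)}$.

Let $E=\{x\in B:\rho\geq(8\pi\mu)^{-1}\}$. Since $|B|=4\pi$,
\begin{align*}
    (2\mu)^{-1}\leq\int_E\rho\leq|E|^{1/3}\|\rho\|_{L^{3/2}(B)}.
\end{align*}
Thus $|E|^{-1}\lesssim1$, and $P\lesssim1$ on $E$. Put $w=P^{p/2}$, with mean value $\overline w$ on $B$. Then
\begin{align*}
    |E|\,\overline w^{\,2}\leq2\int_Ew^2+2\int_B(w-\overline w)^2,
\end{align*}
and the Poincar\'e inequality gives the second claim.
\end{proof}

\subsection{A weighted Hessian inequality}
The next inequality is where we avoid a loss of $e^\mu$. Its proof is a Bochner identity with a slightly log-convex weight.
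\begin{PROP}\label{hessian}
There is an absolute constant $k_1$ such that for $0<\delta\leq\mu^{-k_1}$, $\eta=\eta_{\delta,y}$ and $p=2,4$,
\begin{align*}
    \int P^p\big(1+|\nabla h|^4+|\nabla^2h|^2\big)\eta\lesssim\int\big(1+P^p(\Delta h)^2\big)\eta.
\end{align*}
\end{PROP}
\begin{proof}
Denote the integral on the right by $I$, and put $N_0=\int P^p\eta$ and $N_1=\int P^p|\nabla h|^2\eta$.
Lemma \ref{poincare} gives $N_0\lesssim I+N_1$.
Integrating $\Delta P^p=pP^p\Delta h+p^2P^p|\nabla h|^2$ against $\eta$ gives
\begin{align*}
    N_1\leq(N_0I)^{1/2}+c\,\delta^2N_0.
\end{align*}
If $k_1$ is large enough, these two inequalities imply
\begin{align}
    N_0+N_1\lesssim I.\label{lower}
\end{align}

Let $b(s)=ps+s^2/(2\mu^2)$, and put
\begin{align*}
    \beta=e^{b(h)},\qquad A=h_{zz}+b'(h)\,h_z^2.
\end{align*}
Since $|h|\leq\mu$, we have $P^p\leq\beta\leq2P^p$ and $|b'(h)|\leq5$. We compute
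\begin{align*}
    \partial_z(\beta h_z)=\beta A,\qquad
    \partial_z\overline A=h_{z\bz\bz}+2b'(h)\,h_\bz h_{z\bz}+\mu^{-2}h_zh_\bz^2.
\end{align*}
The third derivatives cancel in the combination
\begin{align*}
    \partial_z\big(\beta h_z\overline A\big)-\partial_\bz\big(\beta h_zh_{z\bz}\big)
    =\beta\big(|A|^2+\mu^{-2}|h_z|^4+b'(h)\,|h_z|^2h_{z\bz}-h_{z\bz}^2\big).
\end{align*}
Integrating against $\eta$, we obtain
\begin{align*}
    \int\beta\big(|A|^2+\mu^{-2}|h_z|^4\big)\eta
    \leq\int\beta\big(h_{z\bz}^2+5|h_z|^2|h_{z\bz}|+|h_z|\,|A|+|h_z|\,|h_{z\bz}|\big)\eta.
\end{align*}
By Young's inequality, the left side is at most $c\,(\mu^2I+N_1)$.
Since $|\nabla^2h|^2\leq c\,(|A|^2+|h_z|^4+h_{z\bz}^2)$, the claim follows from (\ref{lower}).
\end{proof}

Since $P^4(\Delta h)^2=K^2$, Lemma \ref{poincare} and the case $p=4$ give
\begin{align}
    \int\Big(K^2+P^4\big(1+|\nabla h|^4+|\nabla^2h|^2\big)\Big)\eta\lesssim\int\big(1+|\nabla K|^2\big)\eta.\label{degree4}
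\end{align}
The power of $\mu$ here does not depend on $\delta$. By the Cauchy--Schwarz inequality, we can therefore choose an absolute constant $k_0\geq k_1$ such that, for $\delta=\mu^{-k_0}$,
\begin{align}
    \cR:=\delta\int|\nabla K|\Big(|K|+P^2\big(1+|\nabla h|^2+|\nabla^2h|\big)\Big)\eta\leq\frac18\int\big(1+|\nabla K|^2\big)\eta.\label{remainder}
\end{align}

\begin{CONV}
From now on, $\delta=\mu^{-k_0}$. With $\eta=\eta_{\delta,y}$, we put
\begin{align*}
    \cL_y&=\int\big(1+|\nabla h|^2\big)\eta,&\cG_y&=\int\big(1+|\nabla K|^2\big)\eta,\\
    \cC_y&=\int\big(1+K^2\rho\big)\eta,&\cE_y&=\int\big(1+|\cD K|^2\big)\eta.
\end{align*}
These are the localized Liouville and Calabi energies and their dissipations. Each is at least $1$, and $\int\eta\lesssim1$. We omit $y$ when it is fixed.
\end{CONV}
Since $P^2(\Delta h)^2=K^2\rho$, the case $p=2$ of Proposition \ref{hessian} reads
\begin{align}
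    \int P^2\big(1+|\nabla h|^4+|\nabla^2h|^2\big)\eta\lesssim\cC.\label{degree2}
\end{align}

\subsection{Interpolation inequalities}
\begin{PROP}\label{interpolation}
We have $\cL^2\lesssim\cC$, $\cC^2\lesssim\cL\cG$ and $\cG^2\lesssim\cC\cE$. Consequently,
\begin{align*}
    \cL^3\lesssim\cG,\qquad\cC\cG\lesssim\cL\cE,\qquad\cC^3\lesssim\cL^2\cE.
\end{align*}
\end{PROP}
\begin{proof}
Thickness gives $\int\rho\,\eta\lesssim1$, so
\begin{align*}
    \int|\nabla h|^2\eta=\frac12\int h^2\Delta\eta-\int hK\rho\,\eta\lesssim\cC^{1/2}.
\end{align*}
By (\ref{degree4}),
\begin{align*}
    \int K^2\rho\,\eta=\int K\Delta h\,\eta=-\int\nabla h\cdot(\eta\nabla K+K\nabla\eta)\lesssim(\cL\cG)^{1/2}.
\end{align*}
For the third inequality we use the computation behind the Kazdan--Warner identity \cite{KW}.
The function $S=h_{zz}+h_z^2$ satisfies $K_z=4P^2S_\bz$. Hence
\begin{align*}
    \int|\nabla K|^2\eta=16\int S_\bz P^2K_\bz\,\eta=-16\int PS\,\cD K\,\eta-16\int P^2SK_\bz\,\eta_\bz.
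\end{align*}
In absolute value, the first term on the right is $\lesssim(\cC\cE)^{1/2}$ by (\ref{degree2}), and the second is at most $4\cR\leq\frac12\cG$ by (\ref{remainder}). Thus $\cG^2\lesssim\cC\cE$.

The consequences follow from $\cL^4\lesssim\cC^2\lesssim\cL\cG$, from $\cC^2\cG^2\lesssim\cL\cG\cC\cE$, and from $\cC^3\lesssim\cL\cC\cG$.
\end{proof}

The error terms in the evolution of the Calabi energy will be bounded by
\begin{align*}
    \Phi=P^2|\nabla K|^2+K^2\big(P^2+|\nabla P|^2+|K|\big).
\end{align*}
\begin{LEM}\label{flux}
For $B=B_2(y)$, we have $\sup_BP^2\lesssim\cC_y$ and $\int_B\Phi\lesssim\cL_y\cE_y$.
\end{LEM}
\begin{proof}
All norms are taken on $B$. By (\ref{degree2}) and the Sobolev embedding,
\begin{align*}
    \|P\|_\infty^2+\|\nabla P\|_4^2\leq c\,\|P\|_{W^{2,2}}^2\lesssim\cC.
\end{align*}
Hence also $\|K\|_2\leq\|P\|_\infty\|K\rho^{1/2}\|_2\lesssim\cC$. Lemma \ref{poincare} gives $\|K\|_4^2\lesssim\cG$. Therefore
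\begin{align*}
    \int_B\Phi\leq\|P\|_\infty^2\|\nabla K\|_2^2+\|K\|_4^2\big(\|P\|_4^2+\|\nabla P\|_4^2+\|K\|_2\big)\lesssim\cC\cG,
\end{align*}
and we apply Proposition \ref{interpolation}.
\end{proof}

\begin{LEM}\label{logbound}
For every $y$, we have $|h(y)|\leq c\log(\mu\,\cC_y)$.
\end{LEM}
\begin{proof}
The upper bound for $h(y)$ follows from Lemma \ref{flux}. For the lower bound, H\"older's inequality on $B_1(y)$ gives
\begin{align*}
    \|\Delta h\|_{6/5}\leq\|K\rho^{1/2}\|_2\,\|\rho^{1/2}\|_3\leq\Theta:=\mu^k\cC_y^{1/2}.
\end{align*}
Let $r=\Theta^{-3}\leq1$, and let $\overline h$ be the mean value of $h$ on $B_r(y)$. By Green's formula and H\"older's inequality,
\begin{align*}
    |h(y)-\overline h|\leq\frac1{2\pi}\int_{B_r(y)}|\Delta h|\,\log\frac r{|x-y|}\,dx\leq c\,r^{1/3}\Theta=c.
\end{align*}
Since $\rho^{3/2}=e^{-3h}$, Jensen's inequality gives $e^{-3\overline h}\leq\mu/(\pi r^2)$.
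Thus $-h(y)\leq c+\frac13\log\mu+2\log\Theta$.
\end{proof}

\section{Evolution equations}
In this section, $h$ is a regular solution, and $\eta=\eta_{\varepsilon,y}$ with any $0<\varepsilon\leq1$. The exponential decay of $\eta$ justifies all integrations by parts.
We begin with the local form of the Bondi mass loss formula.
\begin{LEM}\label{bondi}
We have $\partial_t\rho^{3/2}=\frac32\Delta^2P-24P^{-1}|P_{zz}|^2$. In particular, for $0\leq\chi\in C_c^\infty(\bR^2)$,
\begin{align*}
    \frac d{dt}\int\rho\,\chi=\int K\Delta\chi\qquad\text{and}\qquad\frac d{dt}\int\rho^{3/2}\chi\leq\frac32\int P\Delta^2\chi.
\end{align*}
\end{LEM}
\begin{proof}
Differentiating $K=4(PP_{z\bz}-P_zP_\bz)$ gives $\Delta K=P\Delta^2P-16|P_{zz}|^2$. Moreover, $\partial_t\rho^{3/2}=\frac32P^{-1}\Delta K$.
\end{proof}

\begin{LEM}\label{liouville}
We have
\begin{align*}
    \frac d{dt}\int|\nabla h|^2\eta+\int|\nabla K|^2\eta=-\int\nabla K\cdot\big(K\nabla\eta+\nabla(P^2\nabla h\cdot\nabla\eta)\big).
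\end{align*}
\end{LEM}
\begin{proof}
By (\ref{hflow}), the time derivative equals
\begin{align*}
    -2\int\partial_th\,(\eta\Delta h+\nabla h\cdot\nabla\eta)=\int\Delta K\,(K\eta+P^2\nabla h\cdot\nabla\eta).
\end{align*}
We integrate by parts once more.
\end{proof}

If $\rho$ is varied in the direction $\Delta v$, then $h$ varies by $-\frac12P^2\Delta v$, and $K$ varies by
\begin{align*}
    \mathbf{L}v=-KP^2\Delta v-\tfrac12P^2\Delta(P^2\Delta v).
\end{align*}
In particular, $\partial_tK=\mathbf{L}K$.
\begin{PROP}\label{linearized}
Let $v$ be a smooth real solution of $\partial_tv=\mathbf{L}v$. Suppose that $v$ and each of its derivatives grow at most polynomially in $x$, locally uniformly in $t$. Then
\begin{align*}
    \frac d{dt}\int v^2\rho\,\eta+8\int|\cD v|^2\eta
    \leq-\int v^2\nabla K\cdot\nabla\eta+c\,\varepsilon^2\int\Big(P^2|\nabla v|^2+\big(P^2+|\nabla P|^2\big)v^2\Big)\eta.
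\end{align*}
\end{PROP}
\begin{proof}
From $P^{-1}\cD v=v_{\bz\bz}+2h_\bz v_\bz$ we obtain
\begin{align*}
    P^2\partial_z(P^{-1}\cD v)=\partial_\bz(P^2v_{z\bz})+\tfrac12Kv_\bz.
\end{align*}
Applying $8\operatorname{Re}\partial_z$ gives
\begin{align*}
    \rho\,\mathbf{L}v=\nabla K\cdot\nabla v-8\operatorname{Re}\partial_z\big(P^2\partial_z(P^{-1}\cD v)\big).
\end{align*}
Since $2v\nabla K\cdot\nabla v+v^2\Delta K=\operatorname{div}(v^2\nabla K)$, it follows that
\begin{align*}
    \frac d{dt}\int v^2\rho\,\eta=-\int v^2\nabla K\cdot\nabla\eta-16\operatorname{Re}\int\overline{\cD(v\eta)}\,\cD v.
\end{align*}
We insert $\cD(v\eta)=\eta\,\cD v+2Pv_\bz\eta_\bz+v\,(P\eta_{\bz\bz}+2P_\bz\eta_\bz)$ and use Young's inequality.
\end{proof}

\section{Energy estimates}
In this section, $0<t\leq1$ is fixed, and $h$ is a regular solution that is $\mu$-admissible at every time in $[t/4,t]$.
The estimates do not involve the energies at time $t/4$, because of the following comparison. If $Y\geq0$ and $Y'+aY^3\leq b$ for $s\geq s_0$, where $a,b>0$, then
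\begin{align}
    Y(s)\leq(b/a)^{1/3}+\big(2a(s-s_0)\big)^{-1/2}.\label{ode}
\end{align}
Indeed, the right side is a supersolution that is infinite at $s_0$.

\begin{PROP}\label{energy1}
For every $y$,
\begin{align*}
    \sup_{[t/2,t]}\cL_y+\int_{t/2}^t\cG_y\,ds\lesssim t^{-1/2}.
\end{align*}
\end{PROP}
\begin{proof}
For $\eta=\eta_{\delta,y}$, the right side in Lemma \ref{liouville} is at most $4\cR$. By (\ref{remainder}),
\begin{align}
    \cL'+\tfrac12\cG\leq\int\eta\lesssim1.\label{Lineq}
\end{align}
Since $\cL^3\lesssim\cG$, inequality (\ref{ode}) with $s_0=t/4$ bounds $\cL$ on $[t/2,t]$. We then integrate (\ref{Lineq}) over $[t/2,t]$.
\end{proof}

\begin{PROP}\label{energy2}
For every $y_0$, we have $\cC_{y_0}(t)\lesssim t^{-3/2}$.
\end{PROP}
\begin{proof}
We use a wider weight $\theta=\eta_{\varepsilon,y_0}$, where $0<\varepsilon\leq\delta/2$. Put
\begin{align*}
    \widehat\cC=\int\big(1+K^2\rho\big)\theta,\qquad\widehat\cE=\int\big(1+|\cD K|^2\big)\theta.
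\end{align*}
On $[t/2,t]$, Lemma \ref{flux}, Proposition \ref{energy1} and Lemma \ref{weights} give
\begin{align*}
    \int\Phi\,\theta\lesssim t^{-1/2}\int\cE_y\,\theta(y)\,dy\lesssim t^{-1/2}\,\widehat\cE,
\end{align*}
with a power of $\mu$ that does not depend on $\varepsilon$.
We apply Proposition \ref{linearized} to $v=K$. Since $-\int K^2\nabla K\cdot\nabla\theta=\frac13\int K^3\Delta\theta$, it yields
\begin{align*}
    \widehat\cC\,'+8\,\widehat\cE\leq8\int\theta+c\,\varepsilon^2\int\Phi\,\theta.
\end{align*}
Now take $\varepsilon=\mu^{-k}t^{1/4}$ with a large absolute $k$. The last term is absorbed and $\int\theta\lesssim t^{-1/2}$, so
\begin{align*}
    \widehat\cC\,'+\widehat\cE\lesssim t^{-1/2}.
\end{align*}
By Lemma \ref{weights}, H\"older's inequality, and $\cC_y^3\lesssim\cL_y^2\cE_y\lesssim t^{-1}\cE_y$,
\begin{align*}
    \widehat\cC^{\,3}\leq c\,\Big(\int\theta\Big)^2\int\cC_y^3\,\theta(y)\,dy\lesssim t^{-2}\,\widehat\cE.
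\end{align*}
Hence (\ref{ode}) with $s_0=t/2$ gives $\widehat\cC(t)\lesssim t^{-5/6}+t^{-3/2}$.
Finally, $\cC_{y_0}\leq\widehat\cC$ because $\eta_{\delta,y_0}\leq\theta$.
\end{proof}

\begin{CORO}\label{improve}
We have
\begin{align*}
    \|h(t)\|_\infty\leq c\log(\mu/t)\qquad\text{and}\qquad\sup_y\int_{t/2}^t\int_{B_2(y)}\big(|K|+P\big)\lesssim t^{1/4}.
\end{align*}
\end{CORO}
\begin{proof}
The first estimate combines Lemma \ref{logbound} and Proposition \ref{energy2}.
By (\ref{degree4}), $\int_{B_2(y)}(|K|+P)\lesssim\cG_y^{1/2}$. The second estimate follows from Proposition \ref{energy1} and the Cauchy--Schwarz inequality in time.
\end{proof}

\section{A priori estimates and global existence}
We now remove the admissibility assumption. Let $\omega(t)=\log(e+1/t)$, which is decreasing and at least $1$.

\begin{PROP}\label{apriori}
Let $h$ be a regular solution on $[0,T]$ whose initial density satisfies (\ref{data}). Then
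\begin{align*}
    \|h(t)\|_\infty\leq c\,\omega(t)\log\Lambda\qquad\text{for }0<t\leq T.
\end{align*}
Moreover, there is $\tau_\Lambda>0$, depending only on $\Lambda$, such that
\begin{align}
    \sup_y\int_0^t\int_{B_2(y)}\big(|K|+P\big)\leq c(\Lambda)\,t^{1/5}\qquad\text{for }t\leq\min(T,\tau_\Lambda).\label{trace}
\end{align}
\end{PROP}
\begin{proof}
A ball of radius $R\geq1$ contains at least $R^2/c$ disjoint unit balls, and a ball of radius $2R$ is covered by $c\,R^2$ unit balls. Hence there is an absolute $c_1\geq1$ such that $\rho_0(R\,\cdot)$ is $c_1\Lambda$-thick for all $R\geq1$. Put
\begin{align*}
    M=\sup_{0<t\leq T}\frac{\|h(t)\|_\infty}{\omega(t)}<\infty,\qquad N=M+2c_1\Lambda.
\end{align*}

(i) Consider any regular solution on an interval $[0,T']$, $T'\leq1$, such that
\begin{align}
    \rho(0)\text{ is }\tfrac N2\text{-thick}\qquad\text{and}\qquad\|h(t)\|_\infty\leq N\omega(t)\text{ on }(0,T'].\label{bootstrap}
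\end{align}
Let $t_*\leq T'$ be maximal such that $\rho$ is $N$-thick on $[0,t_*]$.
For $0<t\leq t_*$, the solution is $\mu$-admissible on $[t/4,t]$ with $\mu=N\omega(t/4)$. Corollary \ref{improve} gives
\begin{align*}
    \int_{t/2}^t\int_{B_2(y)}\big(|K|+P\big)\leq\big(N\omega(t/4)\big)^kt^{1/4}\leq c\,N^kt^{1/5}.
\end{align*}
Summing over dyadic intervals, we obtain
\begin{align}
    \int_0^t\int_{B_2(y)}\big(|K|+P\big)\leq c\,N^kt^{1/5}\qquad\text{for }t\leq t_*.\label{dyadic}
\end{align}
Suppose that $T'\leq\tau:=N^{-k_2}$, where $k_2$ is a large absolute constant. By Lemma \ref{bondi} and (\ref{dyadic}), at time $t_*$ we have
\begin{align*}
    \int\rho\,\zeta_y\geq\frac3{2N}\qquad\text{and}\qquad\int\rho^{3/2}\zeta_y\leq\frac{3N}4\qquad\text{for all }y.
\end{align*}
These integrals are continuous in time, uniformly in $y$, so $t_*=T'$. The first estimate of Corollary \ref{improve} now gives
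\begin{align}
    \|h(T')\|_\infty\leq c\log(N/T').\label{improved}
\end{align}

(ii) We return to the given solution. For $0<t\leq T$, put $T'=\min(t,\tau)$ and $R=(t/T')^{1/4}\geq1$.
The rescaling $h(Rx,R^4s)$ satisfies (\ref{bootstrap}), because $\omega(R^4s)\leq\omega(s)$. By (\ref{improved}),
\begin{align*}
    \|h(t)\|_\infty\leq c\log(N/T')\leq c\,\omega(t)\log N.
\end{align*}
Thus $M\leq c\log(M+2c_1\Lambda)$, which implies $M\leq c\log\Lambda$.
In particular $N\leq c\,\Lambda$, and (\ref{trace}) follows from (\ref{dyadic}).
\end{proof}

\begin{CORO}\label{supbound}
Every regular solution on $[0,T]$ satisfies $\|h(t)\|_\infty\leq c\,(1+\|h(0)\|_\infty)$.
\end{CORO}
\begin{proof}
The rescaling by $R=t^{1/4}$ satisfies (\ref{data}) with $\Lambda=\pi\exp(3\|h(0)\|_\infty)$. We apply Proposition \ref{apriori} to it at time $1$.
\end{proof}

We obtain derivative estimates from a Liouville theorem by the usual blow-up argument; compare \cite{PQS}, and see \cite{He} for the extension of uniformly equivalent Calabi flows on closed manifolds.

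\begin{LEM}\label{ancient}
A regular solution on $(-\infty,0]$ with $|h|\leq\lambda$ is constant.
\end{LEM}
\begin{proof}
Fix $t_0\leq0$. For every $R>0$, the solution $h(Rx,t_0+R^4(s-1))$ is $\mu$-admissible on $[1/4,1]$ with $\mu=4\pi e^{3\lambda}$. Proposition \ref{energy2} gives
\begin{align*}
    R^2\int_{B_R(0)}K^2\rho\,\Big|_{t=t_0}\leq c(\lambda).
\end{align*}
Letting $R\to\infty$, we get $K\equiv0$. Thus $h$ is independent of time, harmonic and bounded.
\end{proof}

\begin{PROP}\label{interior}
Let $h$ be a smooth solution on $Q_r=\overline B_r(0)\times[-r^4,0]$ with $|h|\leq\lambda$. Then
\begin{align*}
    |\nabla^jh(0,0)|\leq c(\lambda,j)\,r^{-j}\qquad\text{for all }j\geq1.
\end{align*}
\end{PROP}
\begin{proof}
Put $q=\sum_{j=1}^4|\nabla^jh|^{1/j}$. If $q\leq2$ on $Q_1$, then (\ref{hflow}) bounds $\partial_th$. By interpolation, $h,\ldots,\nabla^3h$ are then H\"older continuous in space and time. Interior Schauder estimates for (\ref{hflow}) and its derivatives bound all derivatives of $h$ on $Q_{1/2}$ in terms of $\lambda$.
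By translation and scaling, it therefore suffices to prove $q(0,0)\leq c(\lambda)$ when $r=1$.

Suppose that solutions $h_i$ on $Q_1$ with $|h_i|\leq\lambda$ have $q_i(0,0)\to\infty$.
Let $d=1-\max(|x|,|t|^{1/4})$, and let $(x_i,t_i)$ maximize $d\,q_i$. Write $d_i$ and $\kappa_i$ for the values of $d$ and $q_i$ at this point.
Then $d_i\kappa_i\to\infty$, and $q_i\leq2\kappa_i$ on $(x_i,t_i)+Q_{d_i/2}$.
The solutions $h_i(x_i+\kappa_i^{-1}x,\,t_i+\kappa_i^{-4}t)$ thus have $q\leq2$ on $Q_{d_i\kappa_i/2}$ and $q(0,0)=1$.
By the first paragraph, a subsequence converges locally smoothly to a regular solution on $(-\infty,0]$ with $|h|\leq\lambda$ and $q(0,0)=1$. This contradicts Lemma \ref{ancient}.
\end{proof}

\begin{CORO}\label{global}
For regular initial data $h_0$, the regular solution exists on $[0,\infty)$.
\end{CORO}
\begin{proof}
If $T_*<\infty$, then Corollary \ref{supbound} and Proposition \ref{interior} bound $h$ and all its derivatives on $\bR^2\times[T_*/2,T_*)$, which is impossible.
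\end{proof}

\begin{THM}[Global existence and smoothing]\label{existence}
Let $\rho_0\geq0$ be measurable and satisfy (\ref{data}) for some $\Lambda\geq2$.
Then (\ref{flow}) has a smooth solution on $\bR^2\times(0,\infty)$ such that $\rho(t)\to\rho_0$ in $L^{3/2}_{\rm loc}$ as $t\to0$, and
\begin{align*}
    \|h(t)\|_\infty\leq c\,\log\Lambda\cdot\log(e+1/t)
\end{align*}
with an absolute constant $c$.
\end{THM}
\begin{proof}
Let $\rho_{0,i}=\rho_0*\phi_i+1/i$, where the $\phi_i$ are standard mollifiers. These densities have regular logarithms, satisfy (\ref{data}) with $c\,\Lambda$ in place of $\Lambda$, and converge to $\rho_0$ in $L^{3/2}_{\rm loc}$.
Their solutions are global by Corollary \ref{global}. By Propositions \ref{apriori} and \ref{interior}, a subsequence converges locally smoothly on $\bR^2\times(0,\infty)$ to a solution with the stated bound.

Let $0\leq\chi\in C_c^\infty(\bR^2)$. Lemma \ref{bondi} and (\ref{trace}) give, in the limit and for small $t$,
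\begin{align*}
    \Big|\int(\rho(t)-\rho_0)\chi\Big|\leq c(\Lambda,\chi)\,t^{1/5},\qquad
    \int\rho(t)^{3/2}\chi\leq\int\rho_0^{3/2}\chi+c(\Lambda,\chi)\,t^{1/5}.
\end{align*}
As $\chi$ is arbitrary, $\rho(t)\to\rho_0$ weakly in $L^{3/2}_{\rm loc}$. The second inequality and the uniform convexity of $L^{3/2}(\chi\,dx)$ make the convergence strong.
\end{proof}

\section{Uniqueness and stability}
Calabi and Chen \cite{CC} proved that on a closed manifold the flow shortens paths of K\"ahler potentials. We need a weighted version of this fact, with a constant that does not involve derivatives of the initial metrics.

\begin{PROP}\label{contraction}
Let $\rho^0,\rho^1$ be regular solutions on $[0,1]$ with $|h^0|,|h^1|\leq\lambda$ at $t=0$.
Suppose that $\rho^1-\rho^0=\Delta\psi$ at $t=0$, where $\psi$ is smooth, and $\psi$ and each of its derivatives grow at most polynomially.
Then, at $(x,t)=(0,1)$,
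\begin{align*}
    |\rho^1-\rho^0|^2\leq c(\lambda)\int\psi^2\,\eta_{1,0}.
\end{align*}
\end{PROP}
\begin{proof}
In this proof $c=c(\lambda)$, $\eta=\eta_{1,0}$, and $\|\cdot\|$ is the norm of $L^2(\eta\,dx)$.
For $0\leq s\leq1$, let $\rho^s$ be the regular solution with initial density $\rho^0(0)+s\Delta\psi$.
By Corollaries \ref{supbound} and \ref{global} and Proposition \ref{interior}, it exists on $[0,1]$ and satisfies $|\nabla^jh^s|\leq c(\lambda,j)\,t^{-j/4}$ for all $j\geq0$. Put
\begin{align*}
    v=\psi+\int_0^t\partial_sK^s\,dt'.
\end{align*}
Then $\partial_s\rho^s=\Delta v$, and hence $\partial_tv=\partial_sK^s=\mathbf{L}v$. We fix $s$ and omit it. Proposition \ref{linearized} gives
\begin{align*}
    \frac d{dt}\int v^2\rho\,\eta+8\|\cD v\|^2\leq c\,t^{-3/4}\|v\|^2+c\,\|\nabla v\|^2.
\end{align*}
By Plancherel's theorem, $w=v\eta^{1/2}$ satisfies $\|\nabla w\|_{L^2}^2\leq4\|w\|_{L^2}\|w_{\bz\bz}\|_{L^2}$. Therefore
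\begin{align*}
    \|\nabla v\|^2\leq c\,\|v\|\big(\|\cD v\|+t^{-1/4}\|\nabla v\|+\|v\|\big),
\end{align*}
and so $\|\nabla v\|^2\leq c\,\|v\|\,\|\cD v\|+c\,t^{-1/2}\|v\|^2$. After absorbing $\|\cD v\|$, we arrive at
\begin{align*}
    \frac d{dt}\int v^2\rho\,\eta\leq c\,t^{-3/4}\int v^2\rho\,\eta.
\end{align*}
Since $t^{-3/4}$ is integrable, Gronwall's lemma gives $\|v(t)\|\leq c\,\|\psi\|$ on $[0,1]$.

On $B_1(0)\times[1/2,1]$, the linear equation $\partial_tv=\mathbf{L}v$ is uniformly parabolic, and all derivatives of its coefficients are bounded in terms of $\lambda$.
Interior estimates give $|\partial_s\rho^s(0,1)|=|\Delta v(0,1)|\leq c\,\|\psi\|$. We integrate in $s$.
\end{proof}

\begin{THM}[Well-posedness and maximum principle]\label{main}
Let $\rho_0=e^{-2h_0}$ with $\|h_0\|_\infty\leq\lambda<\infty$.
Then (\ref{flow}) has a unique bounded solution on $\bR^2\times(0,\infty)$ with initial data $\rho_0$.
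For all $t>0$ and $j\geq1$,
\begin{align*}
    \|h(t)\|_\infty\leq c_0\,\|h_0\|_\infty\qquad\text{and}\qquad\|\nabla^jh(t)\|_\infty\leq c(\lambda,j)\,t^{-j/4},
\end{align*}
where $c_0$ is an absolute constant.
Any two such solutions satisfy
\begin{align}
    \|\rho(t)-\widetilde\rho(t)\|_\infty\leq c(\lambda)\,\|\rho_0-\widetilde\rho_0\|_\infty\qquad\text{for all }t>0.\label{lipschitz}
\end{align}
\end{THM}
\begin{proof}
(i) \emph{Existence.}
We repeat the proof of Theorem \ref{existence} with the data $\rho_0*\phi_i$, which obey the same pointwise bounds as $\rho_0$. By Corollary \ref{supbound}, the limit satisfies
\begin{align}
    \|h(t)\|_\infty\leq c\,(1+\|h_0\|_\infty).\label{affine}
\end{align}
The derivative estimates follow from Proposition \ref{interior}.

(ii) \emph{Uniqueness.}
Let $\rho,\widetilde\rho$ be bounded solutions with the same initial data, and fix $t_1>0$. In this step, $c$ may depend on the bounds for $h$ and $\widetilde h$ on $(0,t_1]$.
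By Proposition \ref{interior}, both solutions are regular on $(0,t_1]$, with curvatures bounded by $c\,t^{-1/2}$. For $0<t_0<t_1$, the function
\begin{align*}
    \psi=\int_0^{t_0}(\widetilde K-K)\,dt
\end{align*}
satisfies $|\psi|\leq c\,t_0^{1/2}$ and, in distributions, $\Delta\psi=\widetilde\rho(t_0)-\rho(t_0)$. By elliptic estimates, $\psi$ is regular.
We translate an arbitrary point to the origin and rescale $[t_0,t_1]$ to $[0,1]$. This divides $\psi$ by $(t_1-t_0)^{1/2}$, so Proposition \ref{contraction} gives
\begin{align*}
    \|\widetilde\rho(t_1)-\rho(t_1)\|_\infty\leq c\,t_0^{1/2}(t_1-t_0)^{-1/2}.
\end{align*}
Now let $t_0\to0$.

(iii) \emph{Stability.}
Mollification does not increase $\|\rho_0-\widetilde\rho_0\|_\infty$, so by (i) and (ii) we may assume that the data are regular. By translation and scaling, it suffices to prove (\ref{lipschitz}) at $(x,t)=(0,1)$.
Let $f=\widetilde\rho_0-\rho_0$. Let $p_w(x)$ be the quadratic Taylor polynomial of $\log|x-w|$ at $x=0$, which is harmonic in $x$. Put
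\begin{align*}
    \psi(x)=\frac1{2\pi}\int\big(\log|x-w|-\mathbf 1_{\{|w|>1\}}\,p_w(x)\big)f(w)\,dw.
\end{align*}
For $|w|>\max(1,2|x|)$, the kernel is bounded by $c\,|x|^3|w|^{-3}$. Its absolute value has integral at most $c\,(1+|x|^2)\log(2+|x|)$ over the remaining ball.
Hence $\Delta\psi=f$ and $|\psi|\leq c\,(1+|x|^3)\|f\|_\infty$. By elliptic estimates, the derivatives of $\psi$ also grow at most polynomially. Proposition \ref{contraction} now gives (\ref{lipschitz}).

(iv) \emph{The maximum principle.}
If $\|h_0\|_\infty\geq1$, it follows from (\ref{affine}).
Otherwise $|h|\leq c$ by (\ref{affine}), and we apply (\ref{lipschitz}) with $\lambda=1$ and $\widetilde\rho\equiv1$:
\begin{equation*}
    \|h(t)\|_\infty\leq c\,\|\rho(t)-1\|_\infty\leq c\,\|\rho_0-1\|_\infty\leq c\,\|h_0\|_\infty.\qedhere
\end{equation*}
\end{proof}

\section{Rigidity and convergence}
The estimates above are invariant under scaling, so they also govern the flow for large times. First, we can drop the regularity assumption in Lemma \ref{ancient}.

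\begin{THM}[Rigidity]\label{rigidity}
A smooth solution on $\bR^2\times(-\infty,0]$ with bounded $h$ is constant.
\end{THM}
\begin{proof}
Apply Proposition \ref{interior} at any point and let $r\to\infty$.
\end{proof}

\begin{PROP}\label{weak}
Suppose that $\|h_{0,i}\|_\infty\leq\lambda$ and that $\rho_{0,i}\to\rho_0$ weakly$^*$ in $L^\infty$.
Then the corresponding bounded solutions converge locally smoothly on $\bR^2\times(0,\infty)$ to the bounded solution with initial data $\rho_0$.
\end{PROP}
\begin{proof}
By Theorem \ref{main}, every subsequence has a further subsequence that converges locally smoothly to a solution with bounded $h$. For every test function $\chi$,
\begin{align*}
    \Big|\int(\rho_i(t)-\rho_{0,i})\chi\Big|\leq\int_0^t\int|K_i|\,|\Delta\chi|\leq c(\lambda,\chi)\,t^{1/2}.
\end{align*}
The limit therefore has initial data $\rho_0$, and it is determined by uniqueness.
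\end{proof}

\begin{CORO}[Self-similar limits]\label{selfsimilar}
Let $\sigma_0>0$ be homogeneous of degree zero, with $\log\sigma_0\in L^\infty$. Its bounded solution has the form $\sigma(t^{-1/4}x)$, and it is flat only if $\sigma_0$ is constant.
If $\log\rho_0\in L^\infty$ and $\rho_0(R\,\cdot)\to\sigma_0$ weakly$^*$ as $R\to\infty$, then $\rho(t^{1/4}x,t)\to\sigma(x)$ locally smoothly as $t\to\infty$.
\end{CORO}
\begin{proof}
By uniqueness, the solution with initial data $\sigma_0$ equals all its rescalings. If it is flat, then $\log\sigma$ is bounded and harmonic, so $\sigma$ and $\sigma_0$ are constant.
The last statement is Proposition \ref{weak}, applied to the rescalings of $\rho$ at time $1$.
\end{proof}

The final criterion is of the same kind as the classical one for the heat equation \cite{RE}.
\begin{CORO}[Convergence]\label{convergence}
Let $\rho$ be the solution in Theorem \ref{main}, and let $a>0$.
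Then $\rho(t)\to a$ uniformly as $t\to\infty$ if and only if (\ref{mean}) holds.
\end{CORO}
\begin{proof}
Assume (\ref{mean}), and take any $y_i\in\bR^2$ and $t_i\to\infty$. The mean values of $\rho_0(y_i+t_i^{1/4}\,\cdot)$ over each fixed ball tend to $a$, so these functions converge weakly$^*$ to $a$. Proposition \ref{weak} gives $\rho(y_i,t_i)\to a$.

Conversely, by (\ref{flow}) and the divergence theorem,
\begin{align*}
    \frac1{\pi R^2}\bigg|\int_{B_R(y)}(\rho(t)-\rho_0)\bigg|\leq\frac2R\int_0^t\|\nabla K\|_\infty\,ds\leq c(\lambda)\,\frac{t^{1/4}}R.
\end{align*}
The upper limit in (\ref{mean}) is thus at most $\|\rho(t)-a\|_\infty$, for every $t>0$.
\end{proof}

\end{document}
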